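# Nonzero-sum impulse games with small fixed costs: existence of equilibria and selection of the utilitarian optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-player impulse game in any dimension. Player $i$ has a strictly concave running payoff $f_i$ and can reset a diffusion to any state at the fixed cost $\varepsilon c_i$. We prove that Markov perfect equilibria in undominated, possibly randomized strategies exist for all small $\varepsilon$. We also prove that they all have the same limit as $\varepsilon\to0$: the state concentrates at the maximizer of $f_1/c_1+f_2/c_2$. Their distance from the Pareto frontier is of exact order $\varepsilon^{1/3}$, with an explicit constant. After rescaling, their payoffs converge to a single one-dimensional profile.

**AMS classification:** 91A15, 91A55, 93E20, 60G40.

## 1 Introduction

In this article we take up two questions about nonzero-sum stochastic games with impulse controls: whether equilibria exist beyond explicitly solvable examples, and what they predict. The general framework is due to Aïd, Basei, Callegaro, Campi and Vargiolu [1]. Their verification theorem turns a regular solution of a system of quasi-variational inequalities (QVIs) into a Nash equilibrium, but it does not provide such a solution. Their explicit example has a continuum of equilibria, which keep the state near an arbitrary point of the line, and this indeterminacy persists as the costs vanish. We answer both questions, in every dimension, for games with concave payoffs and small fixed costs.

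More specifically, a state $X\in\mathbb R^d$ follows a nondegenerate diffusion, and each of two players may at any time move it to any point. If $\tau_{i,k}$ are her intervention times, player $i$ maximizes

$$J^i=\mathbb E_x\Big[\int_0^\infty e^{-\rho t}f_i(X_t)\,dt-\varepsilon c_i\sum_{k\ge1}e^{-\rho\tau_{i,k}}\Big].\tag{1.1}$$

The functions $f_1,f_2$ are strictly concave and have different maximum points. There are no transfers, no commitment and no public lotteries.

Our first contribution is the Selection Theorem 3.6. As $\varepsilon\to0$, in every Markov perfect equilibrium (Definition 2.2) the state concentrates at

$$x^*=\operatorname*{arg\,max}_{x\in\mathbb R^d}\Big\{\frac{f_1(x)}{c_1}+\frac{f_2(x)}{c_2}\Big\}.\tag{1.2}$$

Thus competition leads to a weighted utilitarian optimum, in which the weight of a player is the reciprocal of her cost. The limit does not depend on the drift, the volatility, the discount rate or the initial state. We also compute the efficiency loss to leading order, and we show that the linear example of [1] describes every equilibrium near its limit point.

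Our second contribution is the Existence Theorem 4.3: an exact equilibrium exists for all small $\varepsilon$. Neither symmetry nor regularity of the intervention regions is assumed.

Both proofs start from a stopping game with four parameters. At the scale $\varepsilon^{1/3}$ it becomes a free boundary system in $\mathbb R^d$ with linear data. The two free boundaries turn out to be flat, because each oscillates at most half as much as the other. Optimality of the impulses then forces the players' marginal payoffs per unit of cost to balance, which is the first-order condition in (1.2). The same analysis provides the a priori information needed for a fixed point argument.

Work following [1] includes solvable models [7, 15], numerical methods [3, 19], and a viscosity characterization of equilibrium payoffs [2]. For nonzero-sum stopping games, the QVI approach goes back to [9]. Existence of randomized Markov equilibria in wars of attrition driven by a one-dimensional diffusion is proved in [12, 13], and [11] constructs equilibria of symmetric preemption games for diffusions. We take the notion of Markov randomized time from [13] and, like [12], we pass to the limit in constrained games. Our Lemma 4.2 is a variant of a compactness theorem for Brownian motion in [8]. For small fixed costs with a single controller, see [4, 14]. We know of no earlier general existence theorem for Markov equilibria of multidimensional nonzero-sum impulse games, nor of an earlier selection result for these games.

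The paper is organized as follows. Section 2 defines the game and reduces it to a stopping game. Section 3 proves the selection theorem. Section 4 proves existence and discusses examples. Section 5 concludes.

## 2 Impulse games with fixed costs

When nobody intervenes, the state solves $dX_t=b(X_t)dt+\sigma(X_t)d\beta_t$, where $\beta$ is a $d$-dimensional Brownian motion. We fix $\rho,c_1,c_2>0$ and make the following assumptions throughout.

- **(H1)** The coefficients $b$ and $\sigma$ are bounded and Lipschitz, and $\sigma\sigma^t$ is uniformly positive definite.
- **(H2)** Each $f_i$ is strictly concave, has a Lipschitz gradient and attains its maximum at a point $z_i$. Moreover, $z_1\ne z_2$.

We write $\mathcal A$ and $P_t$ for the generator and semigroup of $X$. Its transition density is continuous and has two-sided Gaussian bounds on bounded time intervals. The index $j$ denotes the opponent of $i$, and $C,\kappa$ denote positive constants that may change from line to line.

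**Definition 2.1.** A *Markov time* is a time $\tau=\inf\{t\ge0:\Lambda_t\le\vartheta\}$. Here $\vartheta$ is uniform on $]0,1[$ and independent of $X$, and $\Lambda$ is a strong multiplicative functional. That is, $\Lambda$ is adapted, right-continuous, nonincreasing and $[0,1]$-valued, and $\Lambda_{\theta+t}=\Lambda_\theta\,(\Lambda_t\circ\mathrm{shift}_\theta)$ a.s. for every finite stopping time $\theta$. A *Markov strategy* for player $i$ is a pair $(\tau_i,\pi_i)$, where $\tau_i$ is a Markov time and $\pi_i$ is a probability measure on $\mathbb R^d$, the law of her target.

Markov times include entry times of closed sets and stopping at a state-dependent rate, possibly singular. We set $S_i=\{x:\mathbb P_x(\tau_i=0)=1\}$. From any other starting point, $\tau_i>0$ a.s.

The game is played in rounds. In each round, player $i$ chooses a stopping time $\theta_i$, using the past and her private randomization. As in [1], player 1 has priority: she *acts* if $\theta_1\le\theta_2$ and $\theta_1<\infty$, while player 2 acts if $\theta_2<\theta_1$. The acting player pays her cost and moves the state to a target of her choice. The next round starts at once. A Markov strategy uses $(\tau_i,\pi_i)$ in every round, with fresh randomization.

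Payoffs are given by (1.1), which is well defined in $[-\infty,\infty[$. They are set to $-\infty$ if the rounds accumulate in finite time with positive probability.

**Definition 2.2.** Consider a pair of Markov strategies whose payoffs $V_i(x)$ are finite for every $x$, and set $L_i=\sup V_i-\varepsilon c_i$. The pair is a *Markov perfect equilibrium*, or simply an *equilibrium*, if for $i\in\{1,2\}$:

1. from no initial state can player $i$ gain by using another strategy, Markov or not;
2. her strategy is *undominated*: $\pi_i$ is carried by the maximum points of $V_i$, and $V_i(X_{\tau_i})=L_i\ge f_i(X_{\tau_i})/\rho$ a.s. on $\{\tau_i<\infty\}$, from every initial state.

**Remark 2.3.** The constant $L_i$ is the value of intervening, denoted by $\mathcal M_iV_i$ in [1]. Where $f_i>\rho L_i$, it is better to wait a little before intervening. Condition 2 is therefore a perfection requirement, in the spirit of [6]. It restricts plans that are never executed, and it discards ties in which each player intervenes only because the other does.

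The law of the target does not depend on the state before the jump, since that state is no longer payoff-relevant in the sense of [17]. The same holds in the verification theorem of [1], where the optimal target is assumed unique.

Dividing $f_i$ by $c_i$, **we assume $c_1=c_2=1$ from now on**, except in the statement of Theorem 3.6 and in Section 4.3.

We now isolate a single round. Given $L_i\in\mathbb R$ and $F_i\ge0$, set $h_i=f_i-\rho L_i$. In the *stopping game* with data $(L,F)$, player $i$ receives

$$\mathbb E_x\Big[\int_0^{\theta_1\wedge\theta_2}e^{-\rho t}h_i(X_t)\,dt+e^{-\rho\theta_j}F_i\mathbf 1_{\{j\text{ acts}\}}\Big].$$

**Definition 2.4.** A *stopping equilibrium* is a pair of Markov times which is a Nash equilibrium of this game from every $x$, and whose payoffs $W_i$ satisfy

$$W_i(X_{\tau_i})=0,\qquad h_i(X_{\tau_i})\le0\qquad\text{a.s. on }\{\tau_i<\infty\}.\tag{2.1}$$

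The functions $W_i$ are bounded and nonnegative, and $W_i=0$ on $S_i$. Put $\tau=\tau_1\wedge\tau_2$. For every stopping time $\theta$, the strong Markov property gives

$$W_i(x)=\mathbb E_x\Big[\int_0^{\theta\wedge\tau}e^{-\rho t}h_i(X_t)\,dt+e^{-\rho(\theta\wedge\tau)}\zeta_i\Big].\tag{2.2}$$

Here $\zeta_i=W_i(X_\theta)$ if $\theta<\tau$. Otherwise $\zeta_i=0$ if $i$ acts and $\zeta_i=F_i$ if $j$ acts. Player $i$ can also wait until $\theta$ and only then start her rule, so that

$$W_i(x)\ge\mathbb E_x\Big[\int_0^{\theta\wedge\tau_j}e^{-\rho t}h_i(X_t)\,dt+e^{-\rho(\theta\wedge\tau_j)}\zeta_i'\Big].\tag{2.3}$$

Here $\zeta_i'$ equals $W_i(X_\theta)$ if $\theta<\tau_j$, equals $F_i$ if $\tau_j<\theta$, and is the smaller of the two if $\theta=\tau_j$.

**Lemma 2.5.** *(a) The times of an equilibrium form a stopping equilibrium with payoffs $W_i=V_i-L_i$, and*

$$\sup W_i=\varepsilon,\qquad W_i=\varepsilon\quad\pi_i\text{-a.e.},\qquad F_i=\int W_i\,d\pi_j.\tag{2.4}$$

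*(b) Conversely, suppose that a stopping equilibrium and two probability measures $\pi_1,\pi_2$ satisfy (2.4), and that $W_1,W_2>0$ almost everywhere for both measures. Then they form an equilibrium, with $V_i=L_i+W_i$.*

*Proof.* (a) Player 1 can act at once, so $W_1\ge0$. Player 2 can act at once outside $S_1$, so $W_2\ge0$ there. Since $W_1=0$ on $S_1$, we have $\pi_1(S_1)=0$. Hence $F_2\ge0$, and $W_2=F_2\geq0$ on $S_1$. Deviations confined to the first round now give the Nash property of the stopping game. Condition 2 gives (2.1).

(b) We have $\pi_i(S_1\cup S_2)=0$. After the first round, the conditional law of the length of a round is thus one of two fixed laws on $]0,\infty]$, so the rounds do not accumulate.

Fix any strategy of player $i$. By induction on $n$, $V_i(x)$ is at least her expected payoff in the first $n$ rounds plus the expected discounted value of $V_i$ at the start of the next round. Equality holds for her Markov strategy. If the rounds accumulate, her payoff is $-\infty$. Otherwise we let $n\to\infty$, using that $V_i$ is bounded and $f_i$ is bounded above. ∎

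## 3 A selection theorem

### 3.1 Preliminary estimates

Set $r=\varepsilon^{1/3}$. For $\omega\in[0,1]$, put $\omega_1=\omega$ and $\omega_2=1-\omega$, and let $x(\omega)$ be the maximizer of $\omega_1f_1+\omega_2f_2$. The map $\omega\mapsto x(\omega)$ is continuous. With $g=\omega_1h_1+\omega_2h_2$, every stopping equilibrium satisfies

$$(\omega_1W_1+\omega_2W_2)(x)\le\mathbb E_x\int_0^\tau e^{-\rho t}g(X_t)\,dt+\omega_1F_1\mathbb P_x(2\text{ acts})+\omega_2F_2\mathbb P_x(1\text{ acts}).\tag{3.1}$$

**Lemma 3.1.** *Consider a stopping equilibrium with $W_i,F_i\le M$ for both $i$, where $M>0$. Then $\mathbb E_x\int_0^\tau e^{-\rho t}dt\le CM^{2/3}$. If $M$ is small enough, then $\mathbb P_x(\tau>tM^{2/3})\le Ce^{-t/C}$. The constants do not depend on $x$ or on the data $(L,F)$.*

*Proof.* It suffices to prove the second claim. By (H2), $\max_i|\nabla f_i|\ge\kappa$ on $\mathbb R^d$. Let $\ell=NM^{1/3}$ be small, with $N$ to be chosen.

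Given $x$, pick $i$ with $|\nabla f_i(x)|\ge\kappa$. Move a distance $4\ell$ along $\pm\nabla f_i(x)$, according to the sign of $h_i(x)$, to a point $z$. On the ball $\mathbb B(z,2\ell)$, the function $h_i$ has constant sign and $|h_i|\ge\kappa\ell$. Moreover, $X_{\ell^2}\in\mathbb B(z,\ell)$ with $\mathbb P_x$-probability at least some $\kappa_0>0$.

Start now from a point of $\mathbb B(z,\ell)$. Let $T$ be the minimum of $\ell^2$ and the exit time from $\mathbb B(z,2\ell)$. Then $\mathbb P(T=\ell^2)\ge\kappa_1>0$. By (2.2), $\kappa\ell\,\mathbb E\int_0^{T\wedge\tau}e^{-\rho t}dt\le M$, whence

$$\mathbb P(T=\ell^2<\tau)\le CM/\ell^3=C/N^3.$$

Fix $N$ so that this is at most $\kappa_1/2$. Then $\mathbb P_x(\tau\le2\ell^2)\ge\kappa_0\kappa_1/2$ for all $x$, and we iterate by the Markov property. ∎

**Lemma 3.2.** *For an equilibrium with $\varepsilon$ small, there is $\omega\in[0,1]$ such that, with $x_\varepsilon=x(\omega)$,*

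$$\delta:=\max\,\min(h_1,h_2)=\min(h_1,h_2)(x_\varepsilon)=\max g.$$

*We have $h_i(x_\varepsilon)=\delta$ whenever $\omega_i>0$. Moreover, $0\le\delta\le Cr$.*

*Proof.* If $h_1=h_2$ at some point $x(\omega)$, choose that $\omega$. Otherwise choose $\omega=1$ if $h_1<h_2$ along the curve $x(\cdot)$, and $\omega=0$ in the opposite case. The identities follow from $\min(h_1,h_2)\le g\le g(x_\varepsilon)$.

Costs are nonnegative and $L_i\le V_i$, so $\rho\sum\omega_iL_i\le\max\sum\omega_if_i$. This means $\delta\ge0$.

If $\delta>0$, then $h_1,h_2\ge\delta/2$ on the ball of radius $\kappa(\delta\wedge1)$ around $x_\varepsilon$. Nobody stops there, by (2.1). So (2.2) gives $\varepsilon\ge W_1(x_\varepsilon)\ge\kappa\delta(\delta\wedge1)^2$. ∎

Equilibria are therefore asymptotically efficient. The next lemma shows that neither player obtains her favourite state.

**Lemma 3.3.** *Along any sequence of equilibria with $\varepsilon\to0$, the weight $\omega$ stays away from $0$ and $1$.*

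*Proof.* Suppose that $\omega\to1$, the other case being symmetric. Then $x_\varepsilon\to z_1$, $\nabla f_1(x_\varepsilon)\to0$ and $\nabla f_2(x_\varepsilon)\to\nabla f_2(z_1)\ne0$. We pass to subsequences freely.

*Step 1: $\delta=o(r)$.* Otherwise $\delta\ge\kappa r$. Let $e$ be the direction of $\nabla f_2(z_1)$ and fix $N>2$. For small $\varepsilon$, on $\mathbb B(x_\varepsilon+Nre,r)$ we have $h_1>0$ and $h_2\ge\kappa(N-2)r$. Nobody stops in this ball, so $W_2\ge\kappa(N-2)\varepsilon$ at its centre. This is false for large $N$.

By (3.1) and Lemma 3.1, it follows that, uniformly in $x$,

$$W_1(x)\le o(\varepsilon)+F_1\mathbb P_x(2\text{ acts}).\tag{3.2}$$

Taking the supremum gives $F_1/\varepsilon\to1$. Put $p(x)=\mathbb P_x(1\text{ acts})$. Integrating (3.2) against $\pi_2$ and using (2.4) gives

$$\int p\,d\pi_2\to0.\tag{3.3}$$

*Step 2: $h_2(x_\varepsilon)\le1$ for small $\varepsilon$.* Otherwise $\omega=1$, the set $\{h_1\ge0\}$ shrinks to $z_1$, and $h_2>0$ on a fixed ball around $z_1$.

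There is a point $y\notin S_1\cup S_2$ with $W_1(y)=\varepsilon$. Indeed, if $F_1<\varepsilon$, any maximum point of $W_1$ will do. If $F_1=\varepsilon$, then $\pi_2$-almost every point will do.

We have $h_1(y)\ge0$, since otherwise (2.2) on a small ball would give $W_1(y)<\varepsilon$. Hence $y\to z_1$. Player 2 does not stop in the fixed ball, so $\mathbb P_y(2\text{ acts})\to0$ by Lemma 3.1. This contradicts (3.2).

*Step 3: contradiction with (3.3).* By Step 2, $\{h_2\ge0\}$ lies in a fixed bounded set. Fix $\eta\in]0,1[$ and start from any point $z$ with $h_2(z)\ge\eta r$.

At the space scale $r$ and time scale $r^2$, the process converges along subsequences to a nondegenerate Brownian motion. Likewise $h_2/r$ is bounded below, in the limit, by an affine function with bounded slope and value $\eta$ at the origin. So, for fixed $t\ge1$, the probability that $h_2(X)>0$ throughout $[0,tr^2]$ is at least $\kappa\eta/\sqrt t-o(1)$.

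On this event player 2 does not act before $tr^2$. By Lemma 3.1,

$$p(z)\ge\kappa\eta/\sqrt t-Ce^{-t/C}-o(1).$$

Choosing $t$ large, we obtain $p\ge\kappa_\eta$ on $\{h_2\ge\eta r\}$ for small $\varepsilon$, with $\kappa_\eta\in]0,1[$.

Now apply (2.2) with $\theta$ the entry time of this set. The probability that $\theta<\tau$, or that player 1 acts by time $\theta$, is at most $p(x)/\kappa_\eta$. Therefore

$$W_2(x)\le C\eta\varepsilon+\varepsilon p(x)/\kappa_\eta.$$

Choose $\eta$ with $C\eta\le1/2$. Then $p\ge\kappa_\eta/2$ wherever $W_2=\varepsilon$, which contradicts (3.3). ∎

### 3.2 The limit problem

For $A>0$, define

$$Q_A(s)=\frac{(s+A)^2(2A-s)}6=\frac{A^3}3+\frac{A^2s}2-\frac{s^3}6\quad\text{if }s\ge-A,\qquad Q_A(s)=0\quad\text{if }s<-A.$$

This function is $C^1$ and solves $-Q_A''=s$ on $]-A,\infty[$. Its maximum is $Q_A(A)=\frac23A^3$.

**Lemma 3.4.** *Let $D>0$ and $G_1,G_2\ge0$.*

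*(a) For $t>0$ there is a unique $\alpha_i(t)>0$ with $Q_{\alpha_i(t)}(t)=G_i$. It satisfies $\alpha_i(t)\ge t/2$ and $|\alpha_i'|\le1/2$.*

*(b) The system $A=\alpha_1(D+B)$, $B=\alpha_2(D+A)$ has a unique solution. It defines the* profiles

$$v_1(s)=Q_A\big(s\wedge(D+B)\big),\qquad v_2(s)=Q_B\big((D-s)\wedge(D+A)\big).$$

*(c) We have $\max v_1>G_1$ if and only if $A<D+B$. In that case the maximum equals $\frac23A^3$, is attained only at $s=A$, and increases strictly when $D$ increases. The symmetric statement holds for $v_2$.*

*Proof.* For $t>0$, $Q_A(t)$ is strictly increasing in $A$ and vanishes at $A=t/2$. Implicit differentiation gives

$$\alpha_i'(t)=\frac{t-\alpha_i(t)}{2\alpha_i(t)}\in\,]-\tfrac12,\tfrac12].$$

This proves (a), and (b) follows by contraction.

In (c), only the monotonicity needs proof. The number $t=D+B$ solves $t=D+\alpha_2(D+\alpha_1(t))$. Its increments therefore satisfy $(1-aa')\Delta t=(1+a')\Delta D$, with $|a|,|a'|\le\frac12$. So $t$ increases strictly with $D$. Finally, $t-\alpha_1(t)$ is increasing, and $\alpha_1'>0$ wherever it is positive. ∎

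We now consider a sequence of stopping equilibria with $\varepsilon\to0$, omitting the index. We assume that $W_i,F_i\le C\varepsilon$, that $\omega\to\bar\omega\in]0,1[$, and that $h_1=h_2=\delta\ge0$ at $x(\omega)$. Set

$$\mu=\mu(\omega)=\Big(\tfrac12\big|\omega\,\sigma^t\nabla f_1\big|^2(x(\omega))\Big)^{1/3},\qquad u_i=\frac{\omega_iW_i}\varepsilon,\qquad H_i=\frac{\omega_ih_i}{\mu r}.\tag{3.4}$$

Here $\mu>0$, because $\omega_1\nabla f_1=-\omega_2\nabla f_2$ at $x(\omega)$ and the two gradients never vanish together. We assume finally that $\omega_iF_i/\varepsilon\to G_i$ and $\delta/(\mu r)\to D\in[0,\infty[$.

**Proposition 3.5.** *Let $y=y_\varepsilon$ be points such that $H_1(y)\to s_0\in[-\infty,\infty]$ and $(H_1+H_2)(y)\to D'\in[-\infty,D]$.*

*(a) If $D'\le0$ or $|s_0|=\infty$, then $\limsup(u_1+u_2)(y)\le\max(G_1,G_2)$.*

*(b) Otherwise $y\to x(\bar\omega)$, and $H_1(y+r\xi)$ converges to a nonconstant affine function $s(\xi)$. Moreover, $u_i(y+r\xi)\to v_i(s(\xi))$ locally uniformly in $\xi$, where $v_1,v_2$ are the profiles with data $(D',G_1,G_2)$.*

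*Proof.* By strict concavity, $\{g\ge0\}$ shrinks to $x(\bar\omega)$. Hence the Lipschitz constant of $g^+$ tends to $0$. Also, $H_1+H_2=g/(\mu r)\le D+o(1)$ everywhere.

(a) By (3.1), it suffices to show that $r^{-2}\,\mathbb E_y\int_0^\tau(H_1+H_2)^+(X_t)dt\to0$. Let $T_N$ be the exit time from $\mathbb B(y,Nr)$. By Lemma 3.1, the contribution of $t>T_N$ tends to $0$ as $N\to\infty$, uniformly for small $\varepsilon$.

If $D'\le0$, the integrand tends to $0$ uniformly on that ball. If $D'>0$ and $|s_0|=\infty$, then $|H_1|\to\infty$ on the ball, with constant sign. In this case (2.2) gives $\mathbb E_y[\tau\wedge T_N]=o(r^2)$. Either way the claim follows.

(b) Since $g(y)\ge0$, we have $y\to x(\bar\omega)$. In the variable $\xi$, we get $H_1\to s$ and $H_2\to D'-s$ locally uniformly. The running payoff associated with $u_i$ is $\mu r^{-2}H_i$. By the choice of $\mu$, a function $\varphi$ of $s$ satisfies

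$$(\rho-\mathcal A)\varphi(s)=\mu r^{-2}\big(-\varphi''(s)+o(1)\big)\tag{3.5}$$

on bounded sets of $\xi$.

Let $\overline u_i(\xi)$ and $\underline u_i(\xi)$ be the upper and lower limits of $u_i(y+r\xi')$ as $\varepsilon\to0$ and $\xi'\to\xi$. These are the half-relaxed limits of [5]. Let $\mathcal K_i$ be the set of limit points of sequences at which $u_i=0$ and $H_i\le0$. By (2.1), in a bounded set player $i$ stops only within distance $o(1)$ of $\mathcal K_i$. We have

$$\mathcal K_1\subset\{\underline u_1=0,\ s\le0\},\qquad\mathcal K_2\subset\{\underline u_2=0,\ s\ge D'\}.$$

*Step 1: comparison.* Let $O=\{s_1<s<s_2\}$ be a slab of finite width, and let $\varphi=\varphi(s)$ be $C^1$ and piecewise $C^2$. We claim:

- **(U)** If $-\varphi''\ge s$ and $\varphi\ge0$ in $O$, $\varphi\ge G_1$ on $\mathcal K_2\cap\overline O$, and $\varphi\ge\overline u_1$ on $\partial O$, then $\overline u_1\le\varphi$ in $O$.
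- **(L)** If $-\varphi''\le s$ in $O$, $\varphi\le G_1$ on $\mathcal K_2\cap\overline O$, and $\varphi\le\underline u_1$ on $\partial O$, then $\underline u_1\ge\varphi$ in $O$.

Let $T$ be the exit time from $O\cap\{|\xi|<N\}$. Then $\mathbb ET\le Cr^2$. The probability of leaving through $|\xi|=N$ tends to $0$ as $N\to\infty$, uniformly for small $\varepsilon$.

For (U), apply Itô's formula to $\varphi(s)$ up to $T\wedge\tau$, use (3.5), and compare with (2.2). Unless the exit is through $|\xi|=N$, the normalized terminal payoff is at most $\varphi+o(1)$. Let $\varepsilon\to0$ and then $N\to\infty$. For (L), argue in the same way up to $T\wedge\tau_2$, using (2.3). Symmetric statements hold for $u_2$.

*Step 2: bracketing the free boundaries.* Define

$$A_-=\inf_{\mathcal K_1}(-s),\qquad A_+=\inf\{A\ge0:\overline u_1=0\text{ on }\{s\le-A\}\}.$$

Define $B_\pm$ in the same way for player 2, with $D'-s$ in place of $s$.

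Let $m$ be a bound for $u_1$. For $A\ge2m+1$, apply (U) to $\varphi=m(s+A)^2$ on $\{|s+A|<1\}$. This gives $\overline u_1=0$ on $\{s=-A\}$. Hence $A_+<\infty$, and likewise $B_+<\infty$.

Take a closed ball in $\{s<-A_+\}$, with exit time $T$. On it $u_1\to0$ uniformly, $H_1\le-\kappa$, and player 2 does not stop. By (2.2), $\mathbb E[\tau\wedge T]=o(r^2)$. So, from interior points, player 1 acts before $T$ with probability tending to $1$. Consequently $A_-\le A_+$, and (2.2) for player 2 shows that $u_2\to G_2$ locally uniformly on $\{s<-A_+\}$.

Symmetrically, $B_-\le B_+$ and $u_1\to G_1$ locally uniformly on $\{s>D'+B_+\}$.

*Step 3: flatness.* Let $I=[D'+B_-,D'+B_+]$.

If $A>\max_I\alpha_1$, then $Q_A>G_1$ on $[D'+B_-,D'+B_++\eta]$ for some $\eta>0$. Apply (U) to $Q_A$ on the slab

$$-\max(A,A_+)-1<s<D'+B_++\eta.$$

We obtain $\overline u_1\le Q_A$ there, hence $A_+\le A$.

If $0<A<\min_I\alpha_1$, then $Q_A<G_1$ on such an interval. Apply (L) to $Q_A$ on $\{-A<s<D'+B_++\eta\}$. We obtain $\underline u_1\ge Q_A$ there, hence $A_-\ge A$.

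Thus $[A_-,A_+]\subset\alpha_1(I)$. By Lemma 3.4(a) and symmetry,

$$A_+-A_-\le\tfrac12(B_+-B_-)\le\tfrac14(A_+-A_-).$$

So $A_-=A_+$ and $B_-=B_+$, and these two numbers solve the system in Lemma 3.4(b). The bounds just obtained, together with Step 2, give $\overline u_i=\underline u_i=v_i(s)$. ∎

### 3.3 Statement and proof

For general costs $c_1,c_2$, let $x^*$ be as in (1.2) and set

$$\gamma_\varepsilon=\Big(\frac{3\varepsilon\,|\sigma(x^*)^t\nabla f_1(x^*)|^2}{4c_1^2}\Big)^{1/3}>0.$$

Let $\Pi(t)=\frac14(1+t)^2(2-t)$ for $-1\le t\le1+\sqrt{2/3}$, extended by continuity as a constant on each side.

**Theorem 3.6 (Selection theorem).** *Assume (H1) and (H2). Along any sequence of equilibria with $\varepsilon\to0$, the following statements hold.*

*(i) Uniformly in the initial state $x$, the payoffs and the controlled process satisfy*

$$\rho V_i(x)\to f_i(x^*),\qquad\mathbb E_x\int_0^\infty\rho e^{-\rho t}|X_t-x^*|\,dt\to0.$$

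*(ii) Uniformly in $x$, the largest improvement available to both players is*

$$\max_{y\in\mathbb R^d}\ \min_{i}\ \frac{f_i(y)-\rho V_i(x)}{c_i}=\big(1+o(1)\big)\frac{\gamma_\varepsilon}{\sqrt6}.$$

*(iii) Let $x_\varepsilon$ maximize $\min_i(f_i-\rho L_i)/c_i$. Then $x_\varepsilon\to x^*$ and, for each $N$, uniformly on $|x-x_\varepsilon|\le N\varepsilon^{1/3}$,*

$$\frac{V_i(x)-L_i}{\varepsilon c_i}=\Pi\Big(\frac{f_i(x)-\rho L_i}{c_i\gamma_\varepsilon}\Big)+o(1).$$

*Any maximum points $y_\varepsilon$ of $V_i$ satisfy $y_\varepsilon\to x^*$ and $f_i(y_\varepsilon)-\rho L_i\sim c_i\gamma_\varepsilon$.*

*Proof.* We return to $c_1=c_2=1$. It suffices to prove the claims along a subsequence of any given subsequence. By Lemmas 3.2 and 3.3, we may assume that we are in the setting of Proposition 3.5. Put $m_1=\bar\omega$ and $m_2=1-\bar\omega$. Then $\sup u_i\to m_i$ and $G_i\le m_i$.

We may also assume that the law of $(u_1,u_2)$ under $\pi_j$ converges to a measure $\nu_j$. By (2.4), $a_j=m_j$ on the support of $\nu_j$, and $\int a_i\,d\nu_j=G_i$.

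Each point $(a_1,a_2)$ of that support is a limit of values of $(u_1,u_2)$ at maximum points of $u_j$. By Proposition 3.5, it has at least one of two types:

- **(a)** $a_1+a_2\le\max(G_1,G_2)$;
- **(b)** $a_i=v_i(s_0)$ for both $i$, where the profiles have a parameter $D'\in]0,D]$ and satisfy $v_i\le m_i$ everywhere.

If $D>0$, Proposition 3.5 at $y=x_\varepsilon$ shows that the profiles with parameter $D$ also satisfy $v_i\le m_i$.

*Step 1: $G_i<m_i$.* Suppose that $G_2=m_2$. Then $\nu_1$ is concentrated at $(m_1,m_2)$, which is not of type (a). So two profiles attain their positive maxima at the same point $s_0$.

Positivity gives $-A<s_0<D'+B$. Both derivatives vanish at $s_0$, so $s_0=A=D'-B$. But Lemma 3.4(a) gives $2A\ge D'+B$ and $2B\ge D'+A$, whence $A+B\ge2D'$. This contradicts $A+B=D'>0$. The case $G_1=m_1$ is symmetric.

*Step 2: the targets.* At a point of type (b) in the support of $\nu_1$, we have $\max v_1=v_1(s_0)=m_1>G_1$. The strict monotonicity in Lemma 3.4(c) forces $D'=D$. With $(A,B)$ now corresponding to $D$, the same lemma gives

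$$s_0=A<D+B,\qquad m_1=\tfrac23A^3,\qquad a_2=Q_B(D-A).$$

At a point of type (a), the inequalities $a_2\ge0$ and $G_1<m_1$ give $G_2\ge m_1$ and $a_2\le G_2-m_1<G_2$.

The mean of $a_2$ under $\nu_1$ is $G_2$. Hence points of type (b) exist, so that $D>0$, and $Q_B(D-A)\ge G_2$. Equality holds if $G_2<m_1$. Since $G_2=Q_B(D+A)$ and

$$Q_B(D-A)-Q_B(D+A)=A\big(D^2+\tfrac13A^2-B^2\big),\tag{3.6}$$

we obtain, arguing in the same way for $\nu_2$,

$$m_1=\tfrac23A^3,\qquad m_2=\tfrac23B^3,\qquad D^2+\tfrac13A^2\ge B^2,\qquad D^2+\tfrac13B^2\ge A^2.$$

The last inequality is an equality if $G_1<m_2$.

*Step 3: the balance condition.* By symmetry, assume $m_1\le m_2$, that is, $A\le B$. Then $G_1<m_2$, so $D^2=A^2-\frac13B^2$. Substituting in $D^2+\frac13A^2\ge B^2$ gives $A\ge B$. Hence

$$\bar\omega=\tfrac12,\qquad A=B=(3/4)^{1/3},\qquad D=A\sqrt{2/3}.\tag{3.7}$$

*Step 4: conclusion.* We have $x_\varepsilon\to x(\frac12)=x^*$ and $h_i(x_\varepsilon)=\delta\to0$. Since $0\le V_i-L_i\le\varepsilon$, this gives the first limit in (i).

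Put $\Psi=f_1+f_2$. Costs are nonnegative, so

$$\mathbb E_x\int_0^\infty\rho e^{-\rho t}\big(\Psi(x^*)-\Psi(X_t)\big)dt\le\Psi(x^*)-\rho(V_1+V_2)(x)\to0.$$

For each $\eta>0$, strict concavity gives $|z-x^*|\le\eta+C_\eta(\Psi(x^*)-\Psi(z))$ for all $z$. The second limit in (i) follows.

By (3.4) and (3.7), $2\mu rA\sim\gamma_\varepsilon$. Hence $\delta\sim\mu rD\sim\gamma_\varepsilon/\sqrt6$, which is (ii).

The expansion in (iii) is Proposition 3.5(b) at $y=x_\varepsilon$, because $2v_1(At)=\Pi(t)$. Finally, $\max(G_1,G_2)<m_1=m_2$. So sequences of maximum points fall under case (b) of the proposition, and Step 2 locates them. ∎

## 4 Existence of equilibria

### 4.1 Candidates for the parameters

By Lemma 2.5, we need data $(L,F)$ for which some stopping equilibrium satisfies (2.4). We look for them near the limit found above.

Let $p=(\omega,D,A,B)$, and let $p^*$ be the point given by (3.7). For given $\varepsilon$ and $p$, define $G_i$, $F_i$ and $L_i$ by

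$$G_1=Q_A(D+B),\quad G_2=Q_B(D+A),\quad F_i=\frac{\varepsilon G_i}{\omega_i},\quad h_1(x(\omega))=h_2(x(\omega))=\mu(\omega)rD.$$

With $u_i$ as in (3.4), the conditions to be met are that $\pi_i$ be carried by the maximum points of $u_i$ and that

$$\Phi:=\Big(\sup u_1-\omega_1,\ \ \sup u_2-\omega_2,\ \ \int u_1\,d\pi_2-G_1,\ \ \int u_2\,d\pi_1-G_2\Big)=0.\tag{4.1}$$

In view of (3.6), the expected limit of $\Phi$ is

$$\Phi_0(p)=\Big(\tfrac23A^3-\omega,\ \ \tfrac23B^3-1+\omega,\ \ B(D^2+\tfrac13B^2-A^2),\ \ A(D^2+\tfrac13A^2-B^2)\Big).$$

We have $\Phi_0(p^*)=0$, and the Jacobian $J$ of $\Phi_0$ at $p^*$ is invertible. Indeed, on its kernel the sum of the first two rows gives $dA+dB=0$, and the difference of the last two gives $dA=dB$. It follows that $d\omega=dD=0$ as well.

Fix a closed ball $\mathcal U$ centred at $p^*$, of radius $\varrho$ so small that on $\mathcal U$:

- $0<\omega<1$, $|x(\omega)-x^*|<1$ and $|A-B|<D$;
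- $0<G_i<\frac23\min(A,B)^3$, and $Q_A(D-B),\,Q_B(D-A)>0$;
- $|p-J^{-1}\Phi_0(p)-p^*|\le\varrho/2$.

Let $Y$ be the closed unit ball around $x^*$.

**Lemma 4.1.** *For small $\varepsilon$, every stopping equilibrium with data given by some $p\in\mathcal U$ has the following properties.*

*(a) We have $\sup W_i>F_i$.*

*(b) Every point where $W_i$ is sufficiently close to its supremum lies in the interior of $Y$, and $W_1,W_2>0$ there.*

*(c) If each $\pi_i$ is carried by the maximum points of $W_i$, then $p-J^{-1}\Phi\in\mathcal U$.*

*Proof.* Let $M=\max_i\max(\sup W_i,F_i)$. By (3.1) and Lemma 3.1, $M\le C\varepsilon+CrM^{2/3}$. Hence $M\le C\varepsilon$.

Take any sequence of such stopping equilibria with $\varepsilon\to0$ and parameters converging to $p\in\mathcal U$. Proposition 3.5 applies. At $y=x(\omega)$, it gives $\liminf\sup u_1\ge\frac23A^3>\max(G_1,G_2)$.

Let $y$ be any points with $u_1(y)-\sup u_1\to0$. They fall under case (b) of the proposition, and Lemma 3.4(c) forces $D'=D$ and $s_0=A$. Thus

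$$\sup u_1\to\tfrac23A^3,\qquad y\to x(\omega),\qquad u_2(y)\to Q_B(D-A)>0.$$

The symmetric statements hold for $u_2$. In particular, $\Phi\to\Phi_0(p)$ for any measures as in (c). The lemma follows by contradiction and compactness of $\mathcal U$. ∎

We also need a compactness property. To a Markov time with functional $\Lambda$ we associate the operator

$$R\psi(x)=\mathbb E_x\int_0^\infty e^{-\rho t}\Lambda_t\,\psi(X_t)\,dt.$$

**Lemma 4.2.** *Let $\lambda^n\ge0$ be Borel functions, each of them bounded. Let $R^n$ be associated with $\Lambda^n_t=\exp(-\int_0^t\lambda^n(X_s)ds)$. There are a subsequence and a Markov time, with operator $R$, such that:*

*(a) if $|\psi^n|\le C(1+|x|^2)$ and $\psi^n\to\psi$ weakly\* in $L^\infty$ on bounded sets, then $R^n\psi^n\to R\psi$ in $L^1_{\rm loc}$;*

*(b) for such $\psi$, the map $t\mapsto R\psi(X_t)$ is a.s. continuous, from every starting point.*

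*Proof.* See Appendix A. ∎

By (b), $R\psi=\lim_{t\to0}P_tR\psi$ pointwise. So inequalities between such functions and continuous functions hold everywhere on an open set as soon as they hold almost everywhere on it.

### 4.2 Statement and proof

**Theorem 4.3 (Existence theorem).** *Assume (H1) and (H2). There is $\varepsilon_0>0$ such that the game has a Markov perfect equilibrium for every $\varepsilon\in]0,\varepsilon_0[$.*

*Proof.* Fix $\varepsilon$ as in Lemma 4.1.

*Step 1: bounded stopping rates.* Fix $n\ge1$. Given $p\in\mathcal U$ and Borel functions $0\le\lambda_1,\lambda_2\le n$, let $W_i$ be the unique solution with quadratic growth of

$$(\rho+\lambda_1+\lambda_2-\mathcal A)W_i=h_i+\lambda_jF_i.$$

It belongs to $W^{2,q}_{\rm loc}$ for all finite $q$. By interior estimates and uniqueness, it depends continuously on $(p,\lambda_1,\lambda_2)$, for the weak\* topology on the $\lambda_i$ and locally uniform convergence of $W_i$.

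Let $\pi_1,\pi_2$ be probability measures on $Y$. Define $\Phi$ by (4.1), with the suprema taken over $Y$. To $(p,\lambda,\pi)$ associate the set of all $(p',\lambda',\pi')$ such that:

- $p'$ is the projection of $p-J^{-1}\Phi$ onto $\mathcal U$;
- $0\le\lambda_i'\le n$, with $\lambda_i'=n$ a.e. on $\{W_i<0\}$ and $\lambda_i'=0$ a.e. on $\{W_i>0\}$;
- $\pi_i'$ is carried by the maximum points of $W_i$ on $Y$.

This correspondence acts on a compact convex set, has nonempty convex values and has a closed graph. The Kakutani–Fan–Glicksberg theorem gives a fixed point, which we mark with the superscript $n$.

Put $k_i^n=n(W_i^n)^-=-\lambda_i^nW_i^n$, and let $R_i^n$ be the operator associated with $\lambda_i^n$. Then

$$W_i^n=F_i^n+R_j^n\big(h_i^n+k_i^n-\rho F_i^n\big).\tag{4.2}$$

The functions $W_i^n$ are bounded above, uniformly in $n$. On $\{W_i^n<0\}$ we have $(\rho+n-\mathcal A)W_i^n\ge-(h_i^n)^-$. Itô's formula up to the exit from this set gives

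$$(W_i^n)^-\le C(1+|x|^2)/n,\qquad0\le k_i^n\le C(1+|x|^2).$$

If $\tau_i^n$ is the Markov time with rate $\lambda_i^n$, it follows that

$$R_i^nk_i^n=\mathbb E_x\big[e^{-\rho\tau_i^n}(W_i^n)^-(X_{\tau_i^n})\big]\le C(1+|x|^2)/n.\tag{4.3}$$

*Step 2: passage to the limit.* Along a subsequence, $p^n\to p$, $\pi_i^n\to\pi_i$ weakly, and $k_i^n\to k_i\ge0$ weakly\* on bounded sets. Lemma 4.2 provides Markov times $\tau_i$, with functionals $\Lambda^i$ and operators $R_i$. Define

$$W_i=F_i+R_j(h_i+k_i-\rho F_i).$$

Then $W_i^n\to W_i$ in $L^1_{\rm loc}$. Moreover $W_i$ is bounded, $W_i\ge0$ everywhere, and $R_ik_i=0$ everywhere by (4.3).

By (4.2) and the Markov property at time $t\le1$, we have locally uniformly in $x$

$$e^{-\rho t}P_t(W_i^n\wedge F_i^n)-Ct\le W_i^n\le P_t(W_i^n\vee F_i^n)+Ct.$$

Let $x_n\to x$. Letting $n\to\infty$ and then $t\to0$, we obtain

$$W_i(x)\wedge F_i\le\liminf W_i^n(x_n)\le\limsup W_i^n(x_n)\le W_i(x)\vee F_i.\tag{4.4}$$

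Let $K_i$ be the closed set of limit points of sequences $x_n$ with $W_i^n(x_n)\le0$. Since $F_i>0$, (4.4) gives $W_i=0$ on $K_i$.

Near any point outside $K_i$, we have $\lambda_i^n=k_i^n=0$ for large $n$. By interior estimates, $W_1^n$ and $W_2^n$ therefore converge locally uniformly outside $K_1\cup K_2$.

Likewise, $w=R_i1$ solves $(\rho-\mathcal A)w=1$ outside $K_i$. If $T$ is the exit time from a closed ball disjoint from $K_i$, we thus have

$$\mathbb E_x\Big[\int_0^Te^{-\rho t}dt+e^{-\rho T}w(X_T)\Big]=w(x)=\mathbb E_x\Big[\int_0^Te^{-\rho t}\Lambda^i_t\,dt+e^{-\rho T}\Lambda^i_T\,w(X_T)\Big].$$

Since $w\ge0$, this forces $\Lambda^i=1$ on $[0,T[$. Using countably many balls and the Markov property at rational times, we conclude that $X_{\tau_i}\in K_i$ a.s. on $\{\tau_i<\infty\}$.

*Step 3: the limit is a stopping equilibrium.* We first exclude ties. The process

$$\int_0^te^{-\rho s}\Lambda_s^2\,(h_1+k_1-\rho F_1)(X_s)\,ds+e^{-\rho t}\Lambda_t^2\,\big(W_1(X_t)-F_1\big)$$

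is a right-continuous martingale in a Brownian filtration, hence continuous. So is $W_1(X_t)$, by Lemma 4.2(b). Therefore $\Lambda^2$ can jump only when $W_1(X_t)=F_1$. Similarly, $\Lambda^2_0=0$ only if $W_1(x)=F_1$.

At time $\tau_1$ we have $W_1=0<F_1$. The two randomizations are independent, so $\mathbb P_x(\tau_1=\tau_2<\infty)=0$.

For any randomized stopping time $\theta$ of player $i$, the definition of $W_i$ gives

$$W_i(x)=\mathbb E_x\Big[\int_0^{\theta\wedge\tau_j}e^{-\rho t}(h_i+k_i)(X_t)\,dt+e^{-\rho\tau_j}F_i\mathbf 1_{\{\tau_j\le\theta\}}+e^{-\rho\theta}W_i(X_\theta)\mathbf 1_{\{\theta<\tau_j\}}\Big].$$

Since $k_i,W_i,F_i\ge0$, this is at least her payoff from $\theta$. Equality holds for $\theta=\tau_i$, because $R_ik_i=0$, $W_i(X_{\tau_i})=0$ and there are no ties.

Finally, let $x\in K_i$. Then $W_i(x)=0\ne F_i$, so $x\notin S_j$. If $h_i(x)$ were positive, the last identity on a small ball would give $W_i(x)>0$. Thus (2.1) holds, and $(\tau_1,\tau_2)$ is a stopping equilibrium with parameter $p$.

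*Step 4: the targets and the parameters.* We can now use Lemma 4.1. By part (b), points where $W_i$ is nearly maximal lie in $Y\setminus(K_1\cup K_2)$, where $W_i^n\to W_i$. Together with (4.4) and part (a), this gives $\max_YW_i^n\to\sup W_i$.

Let $E_i$ be the compact set of limit points of maximizers of $W_i^n$ on $Y$. By (4.4) and part (a), every point of $E_i$ maximizes $W_i$. By part (b), $W_1,W_2>0$ on $E_i$. So $E_i$ does not meet $K_1\cup K_2$, and both $W_1^n$ and $W_2^n$ converge uniformly near it.

It follows that $\pi_i$ is carried by $E_i$ and that $\Phi^n\to\Phi$. Hence $p$ is the projection of $p-J^{-1}\Phi$ onto $\mathcal U$. By part (c) that point already lies in $\mathcal U$, so $\Phi=0$. This is (2.4), and Lemma 2.5(b) concludes the proof. ∎

### 4.3 Comments and examples

**Quadratic payoffs.** Let $f_i(x)=-(x-z_i)^t\Gamma_i(x-z_i)$, with $\Gamma_i$ symmetric positive definite and $z_1\neq z_2$. Equilibria exist for small $\varepsilon$, and they all concentrate at

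$$x^*=\Big(\frac{\Gamma_1}{c_1}+\frac{\Gamma_2}{c_2}\Big)^{-1}\Big(\frac{\Gamma_1z_1}{c_1}+\frac{\Gamma_2z_2}{c_2}\Big).$$

In the exchange rate interpretation of [1], the costs become negligible, but their ratio still determines the rates on which the two central banks settle.

**The linear game.** In the example of [1] the costs are equal and $f_1+f_2$ is constant. Every point maximizes (1.2), which accounts for the continuum of equilibria indexed by $\tilde s\in\mathbb R$.

That example also gives a check on our constants. Take no gains, no proportional costs and fixed cost $\varepsilon$, and put $\gamma=(3\sigma^2\varepsilon/4)^{1/3}$. Up to $o(\gamma)$, the explicit formulas of [1] give thresholds $\tilde s\mp(1+1/\sqrt6)\gamma$ and targets $\tilde s\pm(1-1/\sqrt6)\gamma$. These are the values in Theorem 3.6(ii)–(iii).

**The cost of conflict.** A planner who resets the state to $x^*$ whenever it leaves a ball of radius $\varepsilon^{1/4}$ loses only $O(\varepsilon^{1/2})$ in $f_1/c_1+f_2/c_2$. In equilibrium the loss is at least of the larger order $\varepsilon^{1/3}$, because each player has a first-order interest in moving away from $x^*$.

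## 5 Conclusions

We have shown that two-player impulse games with concave payoffs and small fixed costs have Markov perfect equilibria in every dimension, and that all these equilibria approach the same weighted utilitarian optimum. We have also identified their efficiency loss and their local shape.

The results concern unrestricted impulses with purely fixed costs, and the selection theorem concerns undominated Markov strategies. We have not treated proportional costs, gains from the opponent's interventions, large costs or more than two players. We do not claim that the equilibria constructed here are pure, or unique for fixed $\varepsilon$.

## A Appendix

We use two classical facts. Let $U_a$, $a>0$, be the resolvent of $X$.

- **(F1)** Let $(\hat U_a)$ be a resolvent of positive kernels such that $U_a\psi-\hat U_a\psi$ is $a$-excessive for every bounded $\psi\ge0$. Then $\hat U_a\psi=\mathbb E_x\int_0^\infty e^{-at}\Lambda_t\psi(X_t)dt$ for a right-continuous strong multiplicative functional $\Lambda$. This is Meyer's theorem on exactly subordinate resolvents; see [18] and [10, Ch. III, §4].
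- **(F2)** A locally bounded $a$-excessive function is a.s. continuous along the paths of $X$. Indeed, it is a quasi-continuous element of $H^1_{\rm loc}$, so [16, Ch. 4] applies to the symmetric diffusion with the same second-order coefficients. Girsanov's theorem transfers the property to $X$. The existence of a transition density extends it to every starting point.

*Proof of Lemma 4.2.* Let $U_a^n$ be the resolvent of $X$ killed at rate $\lambda^n$. For bounded $\psi\ge0$, the function $w^n=U_a\psi-U_a^n\psi$ is $a$-excessive and bounded by $\|\psi\|_\infty/a$. It satisfies $(a-\mathcal A)w^n\ge0$. By Caccioppoli's inequality, $(w^n)$ is bounded in $H^1_{\rm loc}$, hence relatively compact in $L^1_{\rm loc}$.

Extract a diagonal subsequence for rational $a$ and a countable dense family of continuous $\psi$ with compact support. By the resolvent equation and the bound $|U^n_a\psi|\le U_a|\psi|$, the sequence $U_a^n\psi$ then converges in $L^1_{\rm loc}$ for all $a>0$ and all bounded Borel $\psi$. Call the limit $T_a\psi$. The same bound shows that the operators $T_a$ satisfy the resolvent equation almost everywhere.

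For $\psi\ge0$, the function $w=U_a\psi-T_a\psi$ satisfies $e^{-at}P_tw\le w$ a.e. So $e^{-at}P_tw$ increases, as $t\downarrow0$, to an $a$-excessive version of $w$. Consequently

$$\hat U_a\psi:=\lim_{t\to0}P_tT_a\psi$$

exists everywhere and is a version of $T_a\psi$. It defines positive kernels dominated by $U_a$, and $U_a\psi-\hat U_a\psi$ is $a$-excessive for $\psi\ge0$. Applying $\lim_{t\to0}P_t$ shows that the resolvent equation holds everywhere. Now (F1) provides the Markov time, with $R=\hat U_\rho$.

For (b), $R\psi$ is a linear combination of locally bounded $\rho$-excessive functions, so (F2) applies.

For (a), moment bounds on $X$ reduce the claim to functions supported in a fixed ball. Put $\chi^n=\psi^n-\psi$. It remains to show that $R^n\chi^n\to0$. By the Markov property,

$$R^nP_\eta\chi^n(x)=\mathbb E_x\int_0^\infty e^{-\rho t}\Lambda_t^n\,\chi^n(X_{t+\eta})\,dt.$$

Since $e^{-\rho t}\Lambda_t^n$ is nonincreasing with values in $[0,1]$, this differs from $R^n\chi^n(x)$ by at most $2\eta\|\chi^n\|_\infty$. For fixed $\eta>0$, $P_\eta\chi^n\to0$ pointwise and boundedly, because $X$ has a transition density. Hence $|R^nP_\eta\chi^n|\le U_\rho|P_\eta\chi^n|\to0$. We conclude by letting $\eta\to0$. ∎

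## References

[1] R. Aïd, M. Basei, G. Callegaro, L. Campi, T. Vargiolu, Nonzero-sum stochastic differential games with impulse controls: a verification theorem with applications, *Math. Oper. Res.* 45 (2020); arXiv:1605.00039.

[2] R. Aïd, L. Ben Ajmia, M. Gaïgi, M. Mnif, Nonzero-sum stochastic impulse games with an application in competitive retail energy markets, arXiv:2112.10213.

[3] R. Aïd, F. Bernal, M. Mnif, D. Zabaljauregui, J. P. Zubelli, A policy iteration algorithm for nonzero-sum stochastic impulse games, arXiv:1803.05830.

[4] A. Altarovici, J. Muhle-Karbe, H. M. Soner, Asymptotics for fixed transaction costs, *Finance Stoch.* 19 (2015).

[5] G. Barles, B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, *RAIRO Modél. Math. Anal. Numér.* 21 (1987).

[6] D. Baron, E. Kalai, The simplest equilibrium of a majority-rule division game, *J. Econom. Theory* 61 (1993).

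[7] M. Basei, H. Cao, X. Guo, Nonzero-sum stochastic games and mean-field games with impulse controls, arXiv:1901.08085.

[8] J. Baxter, G. Dal Maso, U. Mosco, Stopping times and Γ-convergence, *Trans. Amer. Math. Soc.* 303 (1987).

[9] A. Bensoussan, A. Friedman, Nonzero-sum stochastic differential games with stopping times and free boundary problems, *Trans. Amer. Math. Soc.* 231 (1977).

[10] R. M. Blumenthal, R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.

[11] S. Christensen, F. Oliú, Symmetric multiplayer preemption games for diffusions with absolutely continuous and singular stopping, arXiv:2612.01589.

[12] S. Christensen, B. Schultz, On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type, arXiv:2406.09820.

[13] J.-P. Décamps, F. Gensbittel, T. Mariotti, Mixed Markov-perfect equilibria in the continuous-time war of attrition, arXiv:2407.04878.

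[14] A. Dixit, Analytical approximations in models of hysteresis, *Rev. Econom. Stud.* 58 (1991).

[15] G. Ferrari, T. Koch, On a strategic model of pollution control, *Ann. Oper. Res.* 275 (2019).

[16] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[17] E. Maskin, J. Tirole, Markov perfect equilibrium I: observable actions, *J. Econom. Theory* 100 (2001).

[18] P.-A. Meyer, Fonctionnelles multiplicatives et additives de Markov, *Ann. Inst. Fourier* 12 (1962).

[19] D. Zabaljauregui, A fixed-point policy-iteration-type algorithm for symmetric nonzero-sum stochastic impulse control games, arXiv:1909.03574.
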